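# Nonlinear diffusion with a potential that is only measurable in time and space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence of weak solutions of $\partial_t y-\Delta\,\partial j(t,x,y)\ni f$, assuming only that the convex potential $j(\cdot,\cdot,r)$ and its conjugate $j^*(\cdot,\cdot,r)$ are integrable for each fixed $r$. No regularity in $t$ or $x$, no doubling condition and no symmetry at infinity is needed. Marinoschi's theorem required $j$ to be independent of $x$ and symmetric at infinity. Our main tool is a lower semicontinuity theorem for products under weak $L^1$ convergence. For $x$-independent potentials we also prove the Brezis–Ekeland principle without symmetry. Two counterexamples show that the remaining conclusions of her theorem do not extend: without symmetry, finite-energy solutions need not be unique, and with $x$-dependence, the Brezis–Ekeland minimizer need not solve the equation.

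## 1. Introduction

### 1.1. Setting

Let $\Omega\subset\mathbb R^N$, $N\ge1$, be a smooth bounded domain and let $\alpha>0$. Put $Q_t=(0,t)\times\Omega$ and $Q=Q_T$. We study
$$
\partial_ty-\Delta w=f,\quad w\in\beta(t,x,y)\ \text{ in }Q,\qquad \partial_{\mathbf n}w+\alpha w=0\ \text{ on }(0,T)\times\partial\Omega,\qquad y(0)=y_0. \tag{1}
$$
Here $\beta=\partial_rj$, where $j:Q\times\mathbb R\to\mathbb R$ is measurable in $(t,x)$ and convex in $r$. Its conjugate in $r$ is $j^*$. We usually omit the arguments $(t,x)$, and write $a^\pm=\max(\pm a,0)$.

Give $V=H^1(\Omega)$ the inner product $\int_\Omega\nabla u\cdot\nabla v+\alpha\int_{\partial\Omega}uv$. Let $A:V\to V'$ be the Riesz isometry, that is, the Robin Laplacian. Its inverse $G$ also acts boundedly on $L^1(\Omega)$ and $L^\infty(\Omega)$. Throughout,
$$
y_0\in V',\qquad f\in L^\infty(Q),\qquad u_0=Gy_0\in V,\qquad g=Gf\in L^\infty(Q).
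$$

For $y,w\in L^1(Q)$, the linear part of (1) is the *state equation*
$$
Gy(t)=u(t)\ \text{ for a.e. }t,\qquad\text{where}\quad u(t):=u_0+\int_0^t(g-w)\,ds . \tag{2}
$$
This is equivalent to the very weak formulation in [1]: use the test functions $G\varphi$ with $\varphi\in C_c^\infty(\Omega)$. The function $u$ belongs to $C([0,T];L^1(\Omega))$. When $u(t)\in V$ we write $y(t)=Au(t)$, so that $\|y(t)\|_{V'}=\|u(t)\|_V$. Otherwise both norms are $+\infty$.

Let $U$ be the set of pairs satisfying (2) with $j(y),j^*(w)\in L^1(Q)$ and $u(T)\in V$. On $U$ define
$$
J_t(y,w)=\int_{Q_t}\big(j(y)+j^*(w)-yg\big)+\tfrac12\|u(t)\|_V^2-\tfrac12\|u_0\|_V^2 .
$$
Then $J=J_T$ is the functional of Brezis–Ekeland type [6] used in [1].

* A **weak solution** is a pair $y,w\in L^1(Q)$ satisfying (2) and $w\in\beta(y)$ a.e.
* A **finite-energy solution** is a weak solution in $U$ with $y\in L^\infty(0,T;V')$. This is the uniqueness class of [1].
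* A **dissipative solution** is a weak solution in $U$ such that
$$
\tfrac12\|y(t)\|_{V'}^2+\int_{Q_t}yw\le\tfrac12\|y_0\|_{V'}^2+\int_{Q_t}yg\qquad\text{for all }t\in[0,T]. \tag{3}
$$

Weak solutions satisfy $yw=j(y)+j^*(w)$, so (3) says that $J_t\le0$. Dissipative solutions have finite energy.

### 1.2. Previous results

The autonomous problem goes back to Brezis [5]. Potentials with two-sided growth of a fixed power are covered by monotone operator theory [7], and were treated variationally in [2]. Growth governed by a fixed doubling Young function is treated in [9].

Without such growth conditions, the best result I know for (1) is Marinoschi's [1, Theorem 4.3]. It assumes that $N\le3$, that $j$ and $j^*$ are uniformly superlinear, with bounded values at $0$ and affine minorants with bounded coefficients, and that
$$
j=j(t,r)\ \text{ is independent of }x, \tag{I}
$$
$$
j(t,-r)\le\gamma_1j(t,r)+\gamma_2\quad\text{for some constants }\gamma_1,\gamma_2. \tag{S}
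$$
It concludes that $\min_UJ=0$ and that the minimum is attained at the unique finite-energy solution. Condition (S) also appears in the stochastic theory [8].

For $x$-dependent $j$, [1, Theorem 3.2] gives only a minimizer of $J$, called a generalized solution. The identification with a weak solution in [1, Theorem 3.3] assumes that the minimum is zero and that the energy identity holds. The identification in [3], for noncoercive potentials, is also conditional. The method is the subject of the monograph [4], whose full text I have not consulted; the comparisons below are with the statements in [1].

Similar restrictions occur for the related equation $\partial_tu=\operatorname{div}\mathcal A(t,x,\nabla u)$ in nonreflexive Musielak–Orlicz spaces [10, 11]. In [11] the $N$-function may be merely measurable in $t$, but it is even and satisfies a balance condition of log-Hölder type in $x$.

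### 1.3. New results

Our only standing assumption is
$$
j(\cdot,\cdot,r)\in L^1(Q)\quad\text{and}\quad j^*(\cdot,\cdot,r)\in L^1(Q)\qquad\text{for every }r\in\mathbb R. \tag{H}
$$
The superlinearity and minorant hypotheses of [1] make these functions bounded, so they imply (H).

**Theorem A (existence without (I) or (S)).** *Assume (H). For all $y_0\in V'$ and $f\in L^\infty(Q)$, problem (1) has a dissipative solution, and $y:[0,T]\to V'$ is weakly continuous. The solutions can be chosen so that, for any two sets of data,*
$$
\|y(t)-\tilde y(t)\|_{V'}\le\|y_0-\tilde y_0\|_{V'}+\int_0^t\|f-\tilde f\|_{V'}\,ds. \tag{4}
$$
*If (1) has a weak solution with $y,w\in L^\infty(Q)$, then it is the only dissipative solution.*

For example, let $a(t,x)$ be any measurable function between two positive constants. The theorem covers $\beta=|r|^{a(t,x)}\operatorname{sgn}r$ and $\beta=e^{a(t,x)r^2}\operatorname{sgn}r$. It also covers the variable-porosity equation $\partial_t(av)-\Delta\beta_0(v)\ni f$ for every maximal monotone graph $\beta_0$ with domain and range $\mathbb R$. The last two are motivating examples in [1, Section 5], but they violate (I).

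**Corollary.** *Under (H), $J$ attains its minimum on $U$, and $\min J\le0$. If $\min J=0$ and $j$ is strictly convex in $r$, then the minimizer is unique and is a weak solution.*

For strictly convex $j$, this answers the question raised before Theorem 3.3 in [1].

**Theorem B (the variational principle without (S)).** *Assume (H) and (I). The dissipative solution $(y^*,w^*)$ is unique, satisfies (3) with equality, and has $y^*\in C([0,T];V')$. Moreover $J(y^*,w^*)=0$, and*
$$
\tfrac12\sup_{0\le t\le T}\|y(t)-y^*(t)\|_{V'}^2\le J(y,w)\qquad\text{for all }(y,w)\in U. \tag{5}
$$
*In particular, $(y^*,w^*)$ is the unique minimizer of $J$. If (S) also holds, it is the only weak solution in $U$.*

The last sentence recovers [1, Theorem 4.3] under (H), in every dimension. The next theorem shows that (S) and (I) cannot be omitted from the statements in which we have kept them.

**Theorem C (counterexamples).** *Let $f=0$.*

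*(a) Let $\beta(r)=(r^+)^{m_1}-(r^-)^{m_2}$ with $m_1,m_2>0$, and let $y_0=0$. If $m_1\ne m_2$, then (1) has a continuum of finite-energy solutions with $y\in C([0,T];V')$. Hence, in this family, uniqueness of finite-energy solutions holds exactly when (S) holds.*

*(b) Let $0<m_1<1<m_2$. There are a measurable function $\mu:Q\to\{m_1,m_2\}$ and a constant datum $y_0$ such that, for the even potential $j=|r|^{1+\mu(t,x)}/(1+\mu(t,x))$, we have $\min_UJ<0$ and the unique minimizer is not a weak solution.*

So the generalized solution of [1] can fail to solve (1), even though a solution exists. In particular, Theorem A cannot be proved by minimizing $J$. We use the following result instead.

**Theorem D (lower semicontinuity).** *Let $O\subset\mathbb R^{1+N}$ be open and bounded. Let $y_n,w_n\in L^2_{\rm loc}(O)$ satisfy $\partial_ty_n=\Delta w_n$ in distributions, and suppose that $y_n\rightharpoonup y$ and $w_n\rightharpoonup w$ weakly in $L^1(O)$. Then, for either sign,*
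$$
\int_O(yw)^\pm\le\liminf_{n\to\infty}\int_O(y_nw_n)^\pm .
$$

No uniform $L^2$ bound is assumed, nor any bound in a pair of dual spaces.

I do not know whether dissipative solutions are always unique when $j$ depends on $x$.

## 2. Proof of Theorem D

Put $q=y$ and $p=-w$, so that the equation becomes
$$
\partial_tq=-\Delta p. \tag{6}
$$
It is invariant under $(p,q)\mapsto(-p,-q)$ and under $(p,q)(t)\mapsto(-p,q)(-t)$. It therefore suffices to prove lower semicontinuity of $\int p^+q^+$.

The first lemma is an estimate for a running maximum, in the spirit of the parabolic Aleksandrov–Bakelman principle of Krylov and Tso (see [12]).

**Lemma 1.** *Let $D$ be a ball, and let $p,q$ be smooth solutions of (6) on $[s,s+\tau]\times\bar D$. Set*
$$
M(x)=\max_{s\le t\le s+\tau}\int_s^tp(t',x)\,dt'.
$$
*If $k\in C^2(\bar D)$ satisfies $k\ge0$ in $D$ and $k\ge M$ on $\partial D$, then*
$$
\int_D\big(q(s)-\Delta k\big)(M-k)^+\le\int_s^{s+\tau}\!\!\int_Dp^+q^+ .
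$$

*Proof.* Let $v(t)=\int_s^tp-k$. Then $v(s)\le0$ in $D$, $v(t)\le0$ on $\partial D$, and
$$
q(t)=-\Delta v(t)+q(s)-\Delta k. \tag{7}
$$
For a partition $s=t_0<\dots<t_l=s+\tau$, set
$$
Z_0=0,\qquad Z_i=\max(Z_{i-1},v(t_i)),\qquad d_i=Z_i-Z_{i-1}\in H_0^1(D).
$$
Since $v(t_{i-1})\le Z_{i-1}$, we have $0\le d_i\le\int_{t_{i-1}}^{t_i}p^+$. Also $Z_i=v(t_i)$ on $\{d_i>0\}$, and $\nabla d_i=0$ a.e. elsewhere. Hence, a.e.,
$$
\nabla d_i\cdot\nabla v(t_i)=\nabla d_i\cdot\nabla Z_i\ge\tfrac12|\nabla Z_i|^2-\tfrac12|\nabla Z_{i-1}|^2 .
$$
Multiply (7) at $t=t_i$ by $d_i$, integrate by parts and sum over $i$. This gives
$$
\int_D\big(q(s)-\Delta k\big)Z_l\le\sum_i\int_Dd_i\,q(t_i)\le\sum_i\int_{t_{i-1}}^{t_i}\!\int_Dp^+(t)\,q^+(t_i).
$$
As the mesh tends to zero, $Z_l\to(M-k)^+$ uniformly, and the lemma follows. ∎

Let $B$ be the unit ball and $\mathcal C=(0,1)\times B$.

**Lemma 2.** *Suppose that each pair $p_n,q_n$ is square integrable and solves (6) in a neighbourhood of $\bar{\mathcal C}$. If $p_n\rightharpoonup a$ and $q_n\rightharpoonup b$ in $L^1(\mathcal C)$, with constants $a,b>0$, then*
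$$
\liminf_n\int_{\mathcal C}p_n^+q_n^+\ge ab\,|\mathcal C|.
$$

*Proof.* Mollifying each pair at a sufficiently small scale changes $p_n$, $q_n$ and $p_n^+q_n^+$ by at most $1/n$ in $L^1(\mathcal C)$. So we may assume that the pairs are smooth. This is the only use of square integrability. We may also assume that the lower limit is a limit. By the Dunford–Pettis theorem, both sequences are equi-integrable.

*Step 1.* We claim that
$$
E_n(x):=\max_{0\le s\le t\le1}\Big|\int_s^t(p_n-a)\,dt'\Big|\longrightarrow0\quad\text{in }L^1(B). \tag{8}
$$
For $\theta\in C_c^\infty(0,1)$, the functions $P_n=\int_0^1\theta\,(p_n-a)\,dt$ tend to zero weakly in $L^1(B)$. Their Laplacians $\Delta P_n=\int_0^1\theta'q_n\,dt$ are bounded in $L^1(B)$. Writing $P_n$ as a Newtonian potential plus a harmonic function shows that $P_n$ is bounded in $W^{1,1}_{\rm loc}(B)$. Rellich's theorem and equi-integrability give $P_n\to0$ in $L^1(B)$.

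Now approximate $1_{(0,t)}$ by such functions $\theta$, with $0\le\theta\le1$. By equi-integrability, $\int_0^t(p_n-a)\to0$ in $L^1(B)$ for each $t$. Finally, for $L>0$ and $l\in\mathbb N$,
$$
\tfrac12E_n\le\sum_{i=1}^l\Big|\int_0^{i/l}(p_n-a)\,dt\Big|+\frac Ll+\int_0^1\big(|p_n-a|-L\big)^+dt .
$$
Integrate over $B$ and let $n$, then $l$, then $L$ tend to infinity. This proves (8).

*Step 2: two small correctors.* Pass to a subsequence with $\sum_n\|E_n\|_{L^1(B)}<\infty$. For a.e. $\rho\in(0,1)$ we then have $\int_{\partial B_\rho}E_n\to0$. Fix such a $\rho$ and put $D=B_\rho$.

Choose a harmonic function $h_n\in C^\infty(\bar D)$ with $E_n\le h_n\le E_n+1/n$ on $\partial D$. Then $h_n\ge0$, and $\|h_n\|_{L^1(D)}\to0$ by the mean value property.

Choose $L_n\to\infty$ with $L_n\|E_n\|_{L^1(B)}\to0$. For each $s\in(0,1)$, let $e_n(s)\in C^2(\bar D)$ solve
$$
-\Delta e_n(s)=\big(q_n(s)+L_n\big)^-\ \text{ in }D,\qquad e_n(s)=0\ \text{ on }\partial D.
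$$
Then $e_n\ge0$. Testing with $(\rho^2-|x|^2)/(2N)$ and using equi-integrability gives
$$
\|e_n\|_{L^1((0,1)\times D)}\le\|(q_n+L_n)^-\|_{L^1(\mathcal C)}\to0 .
$$

*Step 3.* Fix $\tau\in(0,1)$ and $\zeta\in C_c^\infty(D)$ with $0\le\zeta\le1$. For $s\in(0,1-\tau)$, apply Lemma 1 to $p_n,q_n$ with
$$
k=a\tau(1-\zeta)+h_n+e_n(s).
$$
This choice is admissible because $|M-a\tau|\le E_n$. We have
$$
q_n(s)-\Delta k=\max\big(q_n(s),-L_n\big)+a\tau\Delta\zeta .
$$
The function $Z=(M-k)^+$ satisfies
$$
-\omega_n(s)\le Z-a\tau\zeta\le E_n,\qquad\text{where }\ \omega_n:=\min(a\tau,\;E_n+h_n+e_n).
$$
Lemma 1 therefore yields
$$
\int_s^{s+\tau}\!\!\int_Dp_n^+q_n^+\ge\int_D\Big[a\tau\zeta\,q_n(s)-q_n^+(s)\,\omega_n(s)-L_nE_n-a\tau\|\Delta\zeta\|_\infty(a\tau+E_n)\Big].
$$
The functions $\omega_n$ are uniformly bounded and tend to zero in measure on $(0,1)\times D$. Since $q_n$ is equi-integrable, $\iint q_n^+\omega_n\to0$. Integrate the last inequality over $s\in(0,1-\tau)$ and let $n\to\infty$:
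$$
\tau\lim_n\int_{\mathcal C}p_n^+q_n^+\ge ab\,\tau(1-\tau)\int_D\zeta-a^2\tau^2\|\Delta\zeta\|_\infty|B| .
$$
Divide by $\tau$. Then let $\tau\to0$, $\zeta\uparrow1$ and $\rho\uparrow1$, in this order. ∎

*Proof of Theorem D.* We use the blow-up method of Fonseca and Müller [13]. We may assume that $\int_Op_n^+q_n^+$ has a finite limit. By the de la Vallée Poussin criterion, there is a superlinear function $\Theta\ge0$ such that $\Theta(|p_n|+|q_n|)$ is bounded in $L^1(O)$. Along a subsequence,
$$
p_n^+q_n^+\overset*\rightharpoonup\sigma,\qquad\Theta(|p_n|+|q_n|)\overset*\rightharpoonup\sigma'
$$
as finite measures on $O$. Let $\sigma_a$ be the density of the absolutely continuous part of $\sigma$.

The cylinders $\mathcal C_r(X)=(t-r^2/2,\,t+r^2/2)\times B_r(x)$, where $X=(t,x)$, are the balls of a metric for which Lebesgue measure is doubling. By the differentiation theorem, a.e. $X\in O$ is a Lebesgue point of $p$ and $q$ for these cylinders, and satisfies
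$$
\lim_{r\to0}\frac{\sigma(\bar{\mathcal C}_r(X))}{|\mathcal C_r|}=\sigma_a(X),\qquad\limsup_{r\to0}\frac{\sigma'(\bar{\mathcal C}_r(X))}{|\mathcal C_r|}<\infty .
$$
Fix such a point with $p(X),q(X)>0$, and let $r_i\to0$. The parabolic change of variables from $\mathcal C_{r_i}(X)$ to $\mathcal C$ preserves (6). Choose $n_i\to\infty$ fast enough. Then the rescalings $\hat p_i,\hat q_i$ of $p_{n_i},q_{n_i}$ have these properties:

* they converge to the constants $p(X),q(X)$ against a countable dense subset of $C(\bar{\mathcal C})$;
* $\sup_i\int_{\mathcal C}\Theta(|\hat p_i|+|\hat q_i|)<\infty$;
* $\limsup_i\int_{\mathcal C}\hat p_i^+\hat q_i^+\le\sigma_a(X)\,|\mathcal C|$.

The first two properties give weak convergence in $L^1(\mathcal C)$. By Lemma 2, $p(X)q(X)\le\sigma_a(X)$. Hence
$$
\int_Op^+q^+\le\sigma(O)\le\lim_n\int_Op_n^+q_n^+ . \qquad∎
$$

## 3. Existence

This section proves the Corollary and all of Theorem A except its last sentence, which is proved in Section 4.

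For $M\ge0$, put
$$
\kappa_M=\max_{|r|\le M}|j(r)|+\max_{|r|\le M}|j^*(r)|.
$$
By (H), convexity, and the bounds $j\ge-j^*(0)$ and $j^*\ge-j(0)$, we have $\kappa_M\in L^1(Q)$. Young's inequality gives
$$
M(|\xi|+|\eta|)\le j(\xi)+j^*(\eta)+\kappa_M . \tag{9}
$$
Thus, for measurable functions $\xi,\eta$ and measurable $E\subset Q$,
$$
M\int_E(|\xi|+|\eta|)\le\int_Q\big(j(\xi)+j^*(\eta)+\kappa_0\big)+\int_E\kappa_M .
$$
Since $M$ is arbitrary, the sublevel sets of $\int_Q(j(\xi)+j^*(\eta))$ are bounded and equi-integrable in $L^1(Q)^2$. This functional is convex, and it is strongly lower semicontinuous by Fatou's lemma. Hence it is weakly lower semicontinuous. The same holds on each $Q_t$.

**Step 1: approximation.** We use Goebel's self-dual smoothing [14]. Let $0<\varepsilon<1/2$. Every $y\in\mathbb R$ can be written uniquely as $y=\xi+\varepsilon\eta$ with $\eta\in\beta(t,x,\xi)$. Define
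$$
\beta_\varepsilon(t,x,y)=\eta+\varepsilon\xi=\varepsilon y+(1-\varepsilon^2)\eta .
$$
Here $y\mapsto\eta$ is the Yosida approximation of $\beta$. So $\beta_\varepsilon$ is a Carathéodory function whose difference quotients in $y$ lie in $[\varepsilon,1/\varepsilon]$. At $y=0$ we have
$$
-\varepsilon\eta^2=\xi\eta=j(\xi)+j^*(\eta)\ge-\kappa_0,
$$
so $\beta_\varepsilon(\cdot,\cdot,0)\in L^2(Q)$.

Work in the evolution triple $L^2(\Omega)\subset V'\subset(L^2(\Omega))^*$, with pivot space $V'$. The operator $\langle\mathcal A(t)y,v\rangle=\int_\Omega\beta_\varepsilon(t,x,y)\,v$ is monotone, continuous, coercive and of linear growth. Lions' theorem [7, Theorem 30.A] gives a unique $y_\varepsilon\in L^2(Q)\cap C([0,T];V')$ such that $y_\varepsilon$ and $w_\varepsilon=\beta_\varepsilon(y_\varepsilon)\in L^2(Q)$ satisfy (2). The chain rule in this triple gives equality in (3). Applied to the difference of two solutions, it gives (4).

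**Step 2: compactness.** Write $y_\varepsilon=\xi_\varepsilon+\varepsilon\eta_\varepsilon$ and $w_\varepsilon=\eta_\varepsilon+\varepsilon\xi_\varepsilon$, with $\eta_\varepsilon\in\beta(\xi_\varepsilon)$. Since $y_\varepsilon w_\varepsilon\ge(1+\varepsilon^2)\xi_\varepsilon\eta_\varepsilon$, the energy identity gives
$$
\tfrac12\|u_\varepsilon(t)\|_V^2+(1+\varepsilon^2)\int_{Q_t}\big(j(\xi_\varepsilon)+j^*(\eta_\varepsilon)\big)\le\tfrac12\|u_0\|_V^2+\int_{Q_t}y_\varepsilon g. \tag{10}
$$
By (9) with $M=2\|g\|_\infty$,
$$
|y_\varepsilon g|\le\tfrac12\big(j(\xi_\varepsilon)+j^*(\eta_\varepsilon)+\kappa_M\big).
$$
So both terms on the left of (10) are bounded, uniformly in $t$ and $\varepsilon$. Along a subsequence,
$$
\xi_\varepsilon,\,y_\varepsilon\rightharpoonup y,\qquad\eta_\varepsilon,\,w_\varepsilon\rightharpoonup w\qquad\text{in }L^1(Q).
$$
The limit satisfies (2). For every $t$ we have $u_\varepsilon(t)\rightharpoonup u(t)$ in $L^1(\Omega)$, and hence in $V$. The function $u$ is bounded in $V$ and continuous in $L^1(\Omega)$, so it is weakly continuous in $V$. Lower semicontinuity in (10) gives
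$$
(y,w)\in U,\qquad J_t(y,w)\le0\quad\text{for all }t. \tag{11}
$$

**Step 3: identification of the limit.** Let $\ell(a,b)=j(a)+j^*(b)-ab\ge0$. If $\eta\in\beta(\xi)$, then for all real $a,b$,
$$
(\xi-a)(\eta-b)=\big(j(\xi)-\xi b\big)+\big(j^*(\eta)-a\eta\big)+ab\ge-\ell(a,b). \tag{12}
$$
Fix $a,b\in\mathbb Q$. Define bounded functions $a_\varepsilon,b_\varepsilon$ on $Q$ by
$$
a_\varepsilon+\varepsilon b_\varepsilon=a,\qquad b_\varepsilon+\varepsilon a_\varepsilon=b+g .
$$
They converge uniformly to $a$ and $b+g$. The functions
$$
Y_\varepsilon=y_\varepsilon-a=(\xi_\varepsilon-a_\varepsilon)+\varepsilon(\eta_\varepsilon-b_\varepsilon),\qquad
W_\varepsilon=w_\varepsilon-g-b=(\eta_\varepsilon-b_\varepsilon)+\varepsilon(\xi_\varepsilon-a_\varepsilon)
$$
belong to $L^2(Q)$ and satisfy $\partial_tY_\varepsilon=\Delta W_\varepsilon$, by (2). By (12),
$$
(Y_\varepsilon W_\varepsilon)^-\le(1+\varepsilon^2)\,\ell(a_\varepsilon,b_\varepsilon).
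$$
The right side converges in $L^1(Q)$ to $\ell(a,b+g)$, by dominated convergence and the integrability of $\kappa_M$.

Apply Theorem D on every ball contained in $Q$, and then Lebesgue's differentiation theorem. We obtain
$$
(y-a)(w-g-b)\ge-\ell(a,b+g)\qquad\text{a.e. in }Q.
$$
Outside one null set this holds for all rational $a,b$, and by continuity for all real $a,b$. At any remaining point, take $a\in\mathbb R$ and $b'\in\beta(t,x,a)$, and put $b=b'-g(t,x)$. Since $\ell(a,b')=0$, we get $(y-a)(w-b')\ge0$. Maximal monotonicity gives $w\in\beta(t,x,y)$. Together with (11), this shows that $(y,w)$ is a dissipative solution.

**Step 4: the estimate (4).** Take a countable set of data that is dense in $V'\times L^\infty(Q)$ for the norm of $V'\times L^1(0,T;V')$. A diagonal argument gives one sequence $\varepsilon_n\to0$ along which the convergences of Step 2 hold for all these data.

The approximations satisfy (4). Hence $u_{\varepsilon_n}(t)$ converges weakly in $V$ for all data and all $t$. By Steps 2 and 3, applied to a subsequence, the limit $u$ comes from a dissipative solution. That solution is determined by $u$, since $y=-\Delta u$ and $w=g-\partial_tu$. Weak lower semicontinuity of the norm gives (4). ∎

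*Proof of the Corollary.* By (11), $U\ne\emptyset$ and $\inf J\le0$. By (9),
$$
J(y,w)\ge\tfrac12\int_Q\big(j(y)+j^*(w)\big)+\tfrac12\|u(T)\|_V^2-C .
$$
The compactness argument of Step 2 therefore gives a minimizer, as in [1, Theorem 3.2]. If $j$ is strictly convex, all minimizers have the same $y$, and hence the same $w$ by (2). If also $\min J=0$, the dissipative solution is that minimizer. ∎

## 4. Uniqueness and the variational principle

We regularize in space, as in [1, Lemma 4.1], using the heat semigroup $S_\varepsilon=e^{-\varepsilon A}$. We need the following standard facts.

* $S_\varepsilon$ commutes with $G$ and has a symmetric nonnegative kernel with $S_\varepsilon1\le1$.
* $S_\varepsilon$ is a strongly continuous contraction semigroup on $L^1(\Omega)$ and on $V$.
* For $\varepsilon>0$, both $S_\varepsilon$ and $AS_\varepsilon$ map $L^1(\Omega)$ boundedly into $V\cap L^\infty(\Omega)$.

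Write $v^\varepsilon=S_\varepsilon v$. If $(y,w)$ satisfies (2), then $u^\varepsilon\in W^{1,1}(0,T;V)$ and $y^\varepsilon=Au^\varepsilon\in L^\infty(Q)$. For two such pairs with the same data, and $0\le s\le t\le T$, the product rule gives
$$
\Big[(u^\varepsilon,\tilde u^\varepsilon)_V\Big]_s^t+\int_s^t\!\!\int_\Omega\big(y^\varepsilon\tilde w^\varepsilon+\tilde y^\varepsilon w^\varepsilon\big)=\int_s^t\!\!\int_\Omega(y^\varepsilon+\tilde y^\varepsilon)\,g^\varepsilon . \tag{13}
$$
If $v\in L^1(Q)$ and $h\in L^\infty(Q)$, then $\iint v^\varepsilon h^\varepsilon=\iint v^{2\varepsilon}h\to\iint vh$. In particular, the right side of (13) converges to $\int_s^t\int_\Omega(y+\tilde y)g$.

*End of the proof of Theorem A.* Let $z=(y,w)$ be dissipative and let $\tilde z=(\tilde y,\tilde w)$ be a bounded weak solution. Then $\tilde u=G\tilde y$ is essentially bounded in $V$ and continuous in $L^1(\Omega)$, so $\tilde u(t)\in V$ for all $t$.

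For the pairs $(z,\tilde z)$ and $(\tilde z,\tilde z)$, every product in the integrals of (13) has a bounded factor. So we may let $\varepsilon\to0$. Combining the two resulting identities with (3) gives
$$
\tfrac12\|u(t)-\tilde u(t)\|_V^2+\int_{Q_t}(y-\tilde y)(w-\tilde w)\le0 .
$$
By monotonicity $u=\tilde u$, and hence $z=\tilde z$. ∎

*Proof of Theorem B.* Suppose that $v$ and $j(v)$ belong to $L^1(Q)$. By (I) and Jensen's inequality,
$$
j(t,v^\varepsilon)\le S_\varepsilon[j(t,v)]+(1-S_\varepsilon1)\,j(t,0).
$$
The right side converges to $j(v)$ in $L^1(Q)$. The same holds for $j^*$. So, for $z,\tilde z\in U$, Young's inequality gives
$$
y^\varepsilon\tilde w^\varepsilon\le R_\varepsilon,\qquad\text{where }R_\varepsilon\to j(y)+j^*(\tilde w)\ \text{ in }L^1(Q). \tag{14}
$$
This one-sided bound is enough, and it does not use (S).

First take $\tilde z=z$ in (13). With $t=T$, (14) bounds $\|u^\varepsilon(s)\|_V$ uniformly, so $u(s)\in V$ for every $s$. For general $s\le t$, letting $\varepsilon\to0$ gives
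$$
0=J_0(z)\le J_s(z)\le J_t(z). \tag{15}
$$
Next take $s=0$ and arbitrary $z,\tilde z\in U$. From (13) and (14),
$$
\|u_0\|_V^2-(u(t),\tilde u(t))_V\le\int_{Q_t}\big(j(y)+j^*(w)+j(\tilde y)+j^*(\tilde w)-(y+\tilde y)g\big).
$$
Equivalently,
$$
\tfrac12\|u(t)-\tilde u(t)\|_V^2\le J_t(z)+J_t(\tilde z). \tag{16}
$$

Let $z^*$ be a dissipative solution. By (15), $J_t(z^*)=0$ for all $t$, which is equality in (3). Thus $t\mapsto\|y^*(t)\|_{V'}$ is continuous. Together with weak continuity, this gives $y^*\in C([0,T];V')$.

Inequalities (15) and (16), with $\tilde z=z^*$, give (5). So $z^*$ is the only element of $U$ with $J\le0$. It is therefore both the unique minimizer and the unique dissipative solution.

Finally, assume (S) and let $z\in U$. Then $j(-y)\in L^1(Q)$, so the argument for (14) also bounds $-y^\varepsilon w^\varepsilon$ above by an $L^1$-convergent family. Since $y^\varepsilon w^\varepsilon\to yw$ in measure, Vitali's theorem gives convergence in $L^1(Q)$. By (13), equality holds in (3). Hence every weak solution in $U$ is dissipative. ∎

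## 5. Proof of Theorem C

We use convex integration with laminates, following Müller and Šverák [15], and the staircase laminates of Faraco [16]. The planar geometry is close to the one used by Colombo and Tione [17] for the $p$-Laplace equation. Their solutions have infinite energy. Here the two different exponents allow the energy to remain finite.

Replacing $(y,w)$ by $(-y,-w)$ exchanges $m_1$ and $m_2$, so we assume that $m_1<m_2$. Let $\beta$ be as in part (a), with potential normalized by $j(0)=0$. Fix $m\in(m_1,m_2)$ and put
$$
\gamma=\max\{1+m_1,\ m+m/m_2\},\qquad\text{so that}\quad\max(1,m)<\gamma<1+m .
$$
For a function $u(t,x)$, write $\mathcal Du=(-\Delta u,\partial_tu)$. For $z=(q,p)\in\mathbb R^2$, set
$$
d(z)=q-\beta^{-1}(-p),\qquad\Phi(z)=j(q)+j^*(-p),\qquad R(z)=\max\{1,\,q,\,(p^+)^{1/m}\}.
$$
The function $d$ is continuous and strictly increasing in each variable. Let $\mathcal O=\{d>0\}$ and $\Gamma=\{d=0\}$. We seek $u$ with $\mathcal Du\in\Gamma$ a.e. On $\bar{\mathcal O}$ we measure the error by
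$$
F=\min(1,d)\,R^\gamma .
$$
This function is continuous and vanishes exactly on $\Gamma$.

For $R\ge1$, let $K_R=\{z\in\bar{\mathcal O}:q\le R,\ p\le R^m\}$. On $K_R$ we have $q\ge-R^{m/m_2}$ and $p\ge-R^{m_1}$. It follows that
$$
|z|\le2R^\gamma,\qquad0\le\Phi\le2R^\gamma,\qquad|\partial_q\Phi|\le R^\gamma\qquad\text{on }K_R. \tag{17}
$$

### 5.1. Laminates

A *splitting* replaces a point mass by two masses at the ends of a horizontal or vertical segment through the point, preserving total mass and barycentre. A *laminate* is a probability measure obtained from a Dirac mass by finitely many splittings. It *lies in $\mathcal O$* if all the segments used do.

**Lemma 3.** *There is a constant $C_0=C_0(m_1,m_2,m)$ such that every $z\in\mathcal O$ is the barycentre of a laminate $\nu$ lying in $\mathcal O$ with*
$$
\int F\,d\nu<\tfrac12F(z),\qquad\int|z'-z|\,d\nu(z')<C_0F(z),\qquad\int\Phi\,d\nu<\Phi(z)+C_0F(z). \tag{18}
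$$

*Proof.* Let $z=(q,p)$, $R=R(z)$ and $h=\min(1,d(z))$. Put $R_i=2^iR$, $P_0=z$, and $P_i=(R_i,R_i^m)$ for $i\ge1$.

Round $i\ge1$ consists of two splittings. First split $P_{i-1}=(q',p')$ horizontally into $(\beta^{-1}(-p'),p')\in\Gamma$ and $(R_i,p')$. Then split $(R_i,p')$ vertically into $(R_i,-R_i^{m_1})\in\Gamma$ and $P_i$. Let $\pi_i$ be the mass that reaches $P_i$.

The very first splitting sends to $(R_1,p)$ the mass $d(z)/(d(z)+R_1-q)$. This is at most $h$, because $R_1-q\ge1$. For $i\ge2$,
$$
\frac{\pi_i}{\pi_{i-1}}=\frac{R_{i-1}+R_{i-1}^{m/m_2}}{R_i+R_{i-1}^{m/m_2}}\cdot\frac{R_{i-1}^m+R_i^{m_1}}{R_i^m+R_i^{m_1}}
\le2^{-1-m}\big(1+R_{i-1}^{m/m_2-1}\big)\big(1+2^mR_i^{m_1-m}\big).
$$
Since $R_i\ge2^i$ and $m_1<m<m_2$, the product over $i$ of the last two factors is bounded independently of $z$. Thus $\pi_i\le Ch\,2^{-(1+m)i}$.

Let $\nu$ be the laminate after $n$ rounds. Its first atom on $\Gamma$ is $z^*=(q-d(z),p)\in K_R$. Treating the cases $d(z)\le1$ and $d(z)>1$ separately, (17) gives
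$$
|z^*-z|+|\Phi(z^*)-\Phi(z)|\le ChR^\gamma=CF(z).
$$
The other atoms created in round $i$ lie in $K_{R_i}$ and have total mass at most $Ch\,2^{-(1+m)i}$. By (17), they contribute at most $CF(z)\,2^{-(1+m-\gamma)i}$ to the last two integrals in (18). These bounds are summable in $i$. This proves the last two inequalities, with $C_0$ independent of $n$.

The only atom off $\Gamma$ is $P_n$, so
$$
\int F\,d\nu\le\pi_nR_n^\gamma\le CF(z)\,2^{-(1+m-\gamma)n}<\tfrac12F(z)
$$
for large $n$.

Finally, move each endpoint on $\Gamma$ slightly inward along its segment, and adjust the weights. Since $d$ is strictly increasing in each variable, all segments now lie in $\mathcal O$. The strict inequalities (18) persist by continuity. ∎

**Lemma 4.** *Let $\nu=\sum\nu_i\delta_{z_i}$ be a laminate with barycentre $z$, and let $K$ be the union of $\{z\}$ and its segments. Let $O\subset\mathbb R^{1+N}$ be open and bounded, and let $\varepsilon>0$. There are $\phi\in C_c^\infty(O)$ and disjoint open sets $O_i\subset O$ such that*
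$$
|\phi|+|\nabla_x\phi|\le\varepsilon,\qquad\operatorname{dist}(z+\mathcal D\phi,K)\le\varepsilon,\qquad z+\mathcal D\phi=z_i\ \text{ on }O_i,\qquad|O_i|\ge(1-\varepsilon)\nu_i|O| .
$$

*Proof.* Consider a single splitting, with $z_i=z+c_ie$, where $c_1<0<c_2$ and $e$ is a coordinate vector. Mollifying a step function gives a smooth $1$-periodic function $\theta$ of mean zero, with values in $[c_1,c_2]$, which equals $c_i$ on an interval of length nearly $\nu_i$ in each period. Let $\theta_1$ and $\theta_2$ be periodic functions with $\theta_1'=\theta_2''=\theta$. Take $\chi\in C_c^\infty(O)$ with $0\le\chi\le1$ and $\chi=1$ on an open set $O'$ of nearly full measure. Set
$$
\phi=-n^{-2}\chi\,\theta_2(nx_1)\ \text{ if }e=(1,0),\qquad\phi=n^{-1}\chi\,\theta_1(nt)\ \text{ if }e=(0,1).
$$
Then $|\phi|+|\nabla_x\phi|\le C/n$ and $|\mathcal D\phi-\chi\theta e|\le C/n$, where $\theta$ is evaluated at $nx_1$ or $nt$. On $O'$ we have $\mathcal D\phi=\theta e$ exactly. For large $n$, this proves the lemma for one splitting. For each further splitting, repeat the construction inside the corresponding set $O_i$, with all tolerances chosen small enough. ∎

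### 5.2. Iteration

**Lemma 5.** *Let $u\in C^\infty(\bar Q)$ satisfy $\mathcal Du\in\mathcal O$ in $Q$. Put $I=\int_QF(\mathcal Du)$, and let $\delta>0$. There is $\phi\in C_c^\infty(Q)$ with $|\phi|+|\nabla_x\phi|\le\delta$ such that $\tilde u=u+\phi$ satisfies $\mathcal D\tilde u\in\mathcal O$ in $Q$ and*
$$
\int_QF(\mathcal D\tilde u)\le\tfrac34I,\qquad\int_Q|\mathcal D\phi|\le C_0I,\qquad\int_Q\Phi(\mathcal D\tilde u)\le\int_Q\Phi(\mathcal Du)+C_0I .
$$

*Proof.* Fix $X\in Q$, and let $\nu$ be the laminate of Lemma 3 for $z=\mathcal Du(X)$. Apply Lemma 4 on a ball $O\subset Q$ centred at $X$.

If the radius and $\varepsilon\le\delta$ are small, then $\mathcal D(u+\phi)$ stays on $O$ in a fixed compact neighbourhood of $K$ inside $\mathcal O$. The averages over $O$ of $F(\mathcal D(u+\phi))$, $|\mathcal D\phi|$ and $\Phi(\mathcal D(u+\phi))$ are then arbitrarily close to the three integrals in (18). Those inequalities are strict and $\mathcal Du$ is continuous. So, on every sufficiently small such ball, the three asserted inequalities hold with $Q$ replaced by $O$, $I$ by $\int_OF(\mathcal Du)$, and $\frac34$ by $\frac12$.

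By Vitali's covering theorem, finitely many disjoint balls of this kind carry at least half of $I$. The sum of the corresponding functions $\phi$ has the required properties. ∎

*Proof of Theorem C(a).* Let $\psi=G1$, which is smooth and nonnegative on $\bar\Omega$. For $c>0$, put $u^0=ct\psi/T$. Then $\mathcal Du^0=(ct/T,\,c\psi/T)\in\mathcal O$ in $Q$.

Apply Lemma 5 repeatedly, with $\delta=2^{-k}$ at step $k$. We obtain functions $u^k$ with $u^k-u^0\in C_c^\infty(Q)$ and
$$
\int_QF(\mathcal Du^k)\le(3/4)^k\int_QF(\mathcal Du^0).
$$
The increments are summable. Therefore $u^k\to u$ in $C([0,T];C^1(\bar\Omega))$, and $\mathcal Du^k$ converges in $L^1(Q)^2$ to a limit, which we call $(y,-w)$.

Each $u^k(t)$ satisfies the Robin condition, so $G(-\Delta u^k)=u^k$. Hence $(y,w)$ satisfies (2) with zero data, and $y\in C([0,T];V')$. Along a subsequence that converges a.e., Fatou's lemma gives $F(y,-w)=0$ a.e. This means that $w=\beta(y)$. Fatou's lemma also gives
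$$
\int_Q\big(j(y)+j^*(w)\big)\le\int_Q(\Phi+4C_0F)(\mathcal Du^0)\le(2+4C_0)\int_QR(\mathcal Du^0)^\gamma . \tag{19}
$$
So $(y,w)$ is a finite-energy solution. Since $u(T)=c\psi$, we have $y(T)\equiv c$, and different values of $c$ give different solutions.

Finally, (S) holds in this family exactly when $m_1=m_2$. In that case Theorem B gives uniqueness. ∎

*Proof of Theorem C(b).* Choose $m=1$, so that $\gamma<2$. Let $(y,w)$ be the solution just constructed, with $c\ge1$. The right side of (19) is at most $Cc^\gamma$, with $C$ independent of $c$.

Reverse time by setting
$$
\hat y(t)=y(T-t),\qquad\hat w(t)=-w(T-t).
$$
This pair satisfies (2) with $f=0$, $y_0\equiv c$, $u_0=c\psi$ and $\hat u(T)=0$. Let $\mu=m_1$ on $\{\hat y\ge0\}$ and $\mu=m_2$ elsewhere. From now on, $U$ and $J$ refer to these data and to the potential $\hat\jmath=|r|^{1+\mu}/(1+\mu)$, which satisfies (H).

Both $\hat\jmath$ and $\hat\jmath^{\,*}$ are even, and $w$ has the sign of $y$. Therefore $\int_Q(\hat\jmath(\hat y)+\hat\jmath^{\,*}(\hat w))$ equals the left side of (19). It follows that
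$$
J(\hat y,\hat w)\le Cc^\gamma-\tfrac12c^2\|\psi\|_V^2<0
$$
for large $c$. Fix such a $c$. By the proof of the Corollary, $J$ has a unique minimizer $\bar z=(\bar y,\bar w)$, and $J(\bar z)<0$.

Suppose that $\bar z$ is a weak solution. Then $\hat\jmath\,'(\bar y)=\bar w$ and $(\hat\jmath^{\,*})'(\bar w)=\bar y$. The constant pair $z_c=(c,0)$ belongs to $U$. Since the integrands are even powers with bounded exponents, $\bar z+\lambda(\bar z-z_c)\in U$ for every $\lambda\in\mathbb R$. Differentiate $J$ at $\lambda=0$; convexity justifies differentiation under the integral. We get
$$
0=\int_Q\big(\bar w(\bar y-c)+\bar y\bar w\big)+\big(\bar u(T),\,\bar u(T)-u_0\big)_V .
$$
By (2) and $Au_0=c$,
$$
c\int_Q\bar w=c\int_\Omega\big(u_0-\bar u(T)\big)=\big(u_0,\,u_0-\bar u(T)\big)_V .
$$
Substituting gives
$$
0=2\int_Q\bar y\bar w+\|\bar u(T)\|_V^2-\|u_0\|_V^2=2J(\bar z),
$$
which contradicts $J(\bar z)<0$. ∎

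**Remark.** The hypothesis $y_n,w_n\in L^2_{\rm loc}$ cannot be omitted from Theorem D. Run the construction in part (a) with $\delta=2^{-k}/n$. By (19), the resulting solutions $(y_n,w_n)$ converge weakly in $L^1(Q)^2$ to $(ct/T,\,-c\psi/T)$. They satisfy $y_nw_n\ge0$, while the product of the limits is negative.
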